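\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\newcommand{\va}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Spacelike Translating Solitons in Minkowski Space:\\
Short Proofs of Jian's Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We give a short proof of Jian's theorem on the
rotationally symmetric translating soliton of mean curvature flow in
Minkowski space. Global existence, uniqueness, smoothness, strict
convexity and the gradient estimate are all read off from one integral
equation. We also give short proofs of his theorems on the blow down and
the strict convexity of general convex solitons, and correct one formula
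in the former.

\section{Introduction and Main Results}

Let $\R^{n,1}$, $n\ge1$, denote $\R^{n+1}$ with the metric
$dx_1^2+\cdots+dx_n^2-dx_{n+1}^2$. The graph of a function
$u:\R^n\to\R$ is spacelike when
\begin{equation}\label{space}
|\n u|<1\quad\text{in }\R^n .
\end{equation}
The graphs of $u+t$ move by mean curvature flow exactly when
\begin{equation}\label{pde}
\dv\Big(\frac{\n u}{\sqrt{1-|\n u|^2}}\Big)
=\frac1{\sqrt{1-|\n u|^2}}\quad\text{in }\R^n .
\end{equation}
By a {\sl translating soliton} we mean a $C^2$ solution of
\eqref{space}--\eqref{pde}. Summing over repeated indices, we can also
write \eqref{pde} as
\begin{equation}\label{nondiv}
a^{ij}(\n u)u_{ij}=1,\qquad
a^{ij}(p)=\delta_{ij}+\frac{p_ip_j}{1-|p|^2}.
\end{equation}

Ecker \cite{E} constructed a radially symmetric soliton by PDE methods,
and Jian \cite{J} described it in detail by ODE methods. Rotational
solitons were later classified in \cite{K,LO}, and equations with a
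forcing term were treated in \cite{SX,BO}. Ding \cite{D} constructed many
convex solitons without rotational symmetry. Our main purpose is to give
a simpler proof of the following result, which is \cite[Theorem 1.1]{J}.

\begin{theorem}\label{T1}
The problem
\begin{equation}\label{ode}
\frac{r''}{1-(r')^2}+\frac{n-1}{t}\,r'=1\quad\text{for }t>0,
\qquad r(0)=r'(0)=0,
\end{equation}
has one and only one solution $r\in C^2[0,\infty)$. It belongs to
$C^\infty[0,\infty)$, and
\begin{equation}\label{est}
\frac{t}{\sqrt{n^2+t^2}}\le r'(t)<1,\qquad 0<r''(t)\le1
\qquad\text{for all }t\ge0 .
\end{equation}
The translating solitons that are radially symmetric about a point $x_0$
are precisely the functions $r(|x-x_0|)+c$, $c\in\R$. In particular their
graphs are translates of one another. They are smooth on $\R^n$, have
positive definite Hessian, and grow linearly.
\end{theorem}

The proof in \cite{J} replaces $1/t$ by $1/(t+\va)$, derives uniform
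estimates and passes to a limit. It needs further arguments by
contradiction for \eqref{est}, a PDE comparison theorem for uniqueness,
and elliptic regularity for smoothness. The closest approach to ours is
that of Bueno and Ortiz \cite[Section 4]{BO} for $n=2$. They integrate the
divergence form of the equation, obtain $r$ near the axis by a contraction
in a small ball of $C^1$, and then study the global solution in a phase
plane. Fixed point methods for radial mean curvature equations appear
earlier in \cite{BJM}, and five ODE constructions of the Euclidean soliton
are given in \cite{RS}.

We also integrate the divergence form, but take
$w=r'/\sqrt{1-(r')^2}$ as the unknown. The constraint $|r'|<1$ then
disappears, and the nonlinearity becomes $\sqrt{1+w^2}$. This function is
globally Lipschitz, which gives existence and uniqueness on the whole
line. It is at least $1$, which gives the lower bound for $r'$. It
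increases with $|w|$, which gives convexity. No regularization,
continuation argument or elliptic theory is needed. The only tool beyond
calculus is Banach's fixed point theorem, used with the weighted norm of
Bielecki \cite{B}.

We next turn to convex solitons without symmetry. As in \cite{T,CT}, their
behavior at infinity is described by the {\sl blow down}
\begin{equation}\label{blow}
V_u(x)=\lim_{\rho\to\infty}\frac{u(\rho x)}{\rho}.
\end{equation}

\begin{theorem}\label{T2}
Let $u$ be a convex translating soliton and $K=\overline{\n u(\R^n)}$.
The limit \eqref{blow} exists uniformly on compact sets, and $V_u$ is
convex, positively homogeneous of degree one and $1$-Lipschitz. For every
$x\in\R^n$ and $\delta>0$ there is $y\in\R^n$ with
\begin{equation}\label{null}
V_u(y)-V_u(x)=|y-x|=\delta .
\end{equation}
Moreover, for $x\ne0$,
\begin{equation}\label{light}
V_u(x)=|x|\quad\text{if and only if}\quad x/|x|\in K .
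\end{equation}
In particular $u(\rho y)/\rho\to1$ uniformly for $y\in K\cap S^{n-1}$.
\end{theorem}

This is \cite[Theorem 1.2]{J} with one change. Formula (1.13) there
asserts that $V_u(x)=|x|$ for every $x\in K$. That assertion is false for
$n\ge2$ (see Remark \ref{R}), and \eqref{light} replaces it. Our proof is
a barrier argument in the manner of Treibergs \cite{T}. The barrier is an
explicit hyperboloid, so Theorem \ref{T1} is not needed.

The last result is \cite[Theorem 1.3]{J}.

\begin{theorem}\label{T3}
If the Hessian of a convex translating soliton is positive definite at one
point, then it is positive definite everywhere.
\end{theorem}

This is a constant rank statement of the kind proved in \cite{KL}. The
proof in \cite{J} relies on analyticity and compares orders of vanishing.
We instead apply Hopf's barrier to the least eigenvalue of the Hessian.
The idea comes from Hamilton's maximum principle for tensors \cite{H};
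related eigenvalue arguments are used in \cite[Section 4]{D}, \cite{SW}
and \cite[Section 4]{OY}.

Sections 2, 3 and 4 contain the proofs of Theorems \ref{T1}, \ref{T2} and
\ref{T3}, respectively, and can be read independently.

\section{Radially symmetric solutions}

We first rewrite the equation. For $r\in C^2[0,\infty)$ with $|r'|<1$, put
\begin{equation}\label{sub}
w=\frac{r'}{\sqrt{1-(r')^2}},\quad\text{so that}\quad
r'=\frac{w}{\sqrt{1+w^2}},\quad r''=\frac{w'}{(1+w^2)^{3/2}} .
\end{equation}
Multiplied by $\sqrt{1+w^2}$, the differential equation in \eqref{ode}
becomes
\begin{equation}\label{wode}
w'+\frac{n-1}{t}\,w=\sqrt{1+w^2},\qquad t>0 .
\end{equation}
This is also equation \eqref{pde} for $u(x)=r(|x|)$ at $x\neq0$, because
its left side is the divergence of $w(|x|)x/|x|$. That left side equals
$t^{1-n}(t^{n-1}w)'$. Hence, for $w$ continuous on $[0,\infty)$, equation
\eqref{wode} together with $w(0)=0$ is equivalent to
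\begin{equation}\label{int}
w(t)=(Tw)(t):=t\int_0^1s^{n-1}\sqrt{1+w(st)^2}\,ds .
\end{equation}
The odd extension of a solution of \eqref{int} is again a solution, so we
consider \eqref{int} for all $t\in\R$.

\begin{lemma}\label{L}
Equation \eqref{int} has a unique continuous solution $w$ on $\R$. This
solution is odd and smooth, and
\begin{equation}\label{west}
w\ge\frac tn,\qquad \frac1n\le w'\le\sqrt{1+w^2}\qquad\text{for }t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix any $R>0$ and give $C[-R,R]$ the complete norm
$\|v\|=\max e^{-2|t|}|v(t)|$. Since $z\mapsto\sqrt{1+z^2}$ is
$1$-Lipschitz,
\[
|Tv(t)-T\tilde v(t)|\le\|v-\tilde v\|\,|t|\int_0^1e^{2s|t|}\,ds
\le\tfrac12e^{2|t|}\|v-\tilde v\| .
\]
So $T$ is a contraction for every $R$, and \eqref{int} has a unique
continuous solution on $\R$, namely $w=\lim_{k\to\infty}T^k0$.

If $v$ is odd and nondecreasing, the integral in the definition of $Tv$ is
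positive, even in $t$ and nondecreasing in $|t|$. Then $Tv$ is odd and
nondecreasing too. Thus every $T^k0$, and hence $w$, has these two
properties. It follows that $w=tg$, where
\[
g(t)=\int_0^1s^{n-1}\sqrt{1+w(st)^2}\,ds\ \ge\ \frac1n
\]
is even and nondecreasing on $[0,\infty)$.

By \eqref{wode} and parity,
\begin{equation}\label{boot}
w'=\sqrt{1+w^2}-(n-1)g
\end{equation}
for $t\ne0$. The right side is continuous on $\R$, so $w\in C^1(\R)$ and
\eqref{boot} holds at $0$ as well. If $w\in C^k$, then $g\in C^k$, and
\eqref{boot} gives $w\in C^{k+1}$. Hence $w$ is smooth. Finally, for
$t\ge0$ we have $w=tg\ge t/n$ and $w'=g+tg'\ge1/n$, while \eqref{boot}
gives $w'\le\sqrt{1+w^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
With $w$ from Lemma \ref{L}, the function
\[
r(t)=\int_0^t\frac{w(\tau)}{\sqrt{1+w(\tau)^2}}\,d\tau
\]
is smooth and even on $\R$ and solves \eqref{ode}. Inserting \eqref{west}
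in \eqref{sub} gives \eqref{est}. The derivative of any $C^2$ solution of
\eqref{ode} starts at $0$ and omits the values $\pm1$, at which the
equation is undefined. It therefore stays in $(-1,1)$. So \eqref{sub}
applies, and uniqueness follows from Lemma \ref{L}.

If a soliton $u$ is radial about $x_0$, then $u(x_0+te_1)-u(x_0)$ is an
even $C^2$ function of $t$ that solves \eqref{ode}. Hence
$u(x)=r(|x-x_0|)+u(x_0)$.

Conversely, $r(|x|)$ is smooth on $\R^n$, by the following standard
argument. If $f$ is smooth and even, so is
$f_1(t)=\int_0^1f''(st)\,ds$. Since $f'=tf_1$, we have
$\partial_i[f(|x|)]=x_if_1(|x|)$ on $\R^n$. By induction on $k$, every
such $f(|x|)$ is of class $C^k$. Thus $r(|x|)$ satisfies \eqref{pde} at the
origin too, by continuity. Its Hessian has eigenvalues $r''(|x|)>0$ and
$r'(|x|)/|x|>0$ for $x\ne0$, and equals $r''(0)I>0$ at the origin.
Integrating \eqref{est} gives the linear growth
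$\sqrt{n^2+t^2}-n\le r(t)\le t$ for $t\ge0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We begin with a standard fact of convex analysis.

\begin{lemma}\label{Lsup}
Let $u\in C^1(\R^n)$ be convex and satisfy \eqref{space}, and let
$K=\overline{\n u(\R^n)}$. Then the limit \eqref{blow} exists uniformly on
compact sets, and
\begin{equation}\label{sup}
V_u(x)=\max_{p\in K}\,p\cdot x .
\end{equation}
\end{lemma}

\begin{proof}
For any $z\in\R^n$, convexity gives
\[
u(z)+\n u(z)\cdot(\rho x-z)\le u(\rho x)\le u(0)+\n u(\rho x)\cdot\rho x
\le u(0)+\rho\max_{p\in K}p\cdot x .
\]
Divide by $\rho$, let $\rho\to\infty$ and take the supremum over $z$. The
convergence is locally uniform because all the functions $u(\rho x)/\rho$
are $1$-Lipschitz.
\end{proof}

\begin{lemma}\label{Lbar}
Let $u$ be a translating soliton, $z\in\R^n$ and $R>0$. There is a unit
vector $e$ with $u(z+Re)-u(z)\ge R-2n$.
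\end{lemma}

\begin{proof}
The function $h(y)=\sqrt{4n^2+|y-z|^2}$ satisfies
$\n h/\sqrt{1-|\n h|^2}=(y-z)/(2n)$. Taking the divergence gives
$a^{ij}(\n h)h_{ij}=\frac12\sqrt{1-|\n h|^2}<1$. At a local maximum of
$u-h$ we would have $\n u=\n h$ and $D^2u\le D^2h$, contradicting
\eqref{nondiv}. So the maximum of $u-h$ over $\{|y-z|\le R\}$ is attained
at a boundary point $z+Re$, and
$u(z+Re)-u(z)\ge h(z+Re)-h(z)\ge R-2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The set $K$ lies in the closed unit ball. So \eqref{sup} shows that $V_u$
is convex, positively homogeneous and $1$-Lipschitz, and the equality case
of the Cauchy--Schwarz inequality gives \eqref{light}. The last assertion
follows from \eqref{light} and the uniform convergence on $S^{n-1}$.

For $k=1,2,\dots$, Lemma \ref{Lbar} with $z=kx$ and $R=k\delta$ gives
points $y_k$ with $|y_k-x|=\delta$ and
\[
\frac{u(ky_k)}k-\frac{u(kx)}k\ge\delta-\frac{2n}k .
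\]
By locally uniform convergence, any limit point $y$ of $(y_k)$ satisfies
$V_u(y)-V_u(x)\ge\delta=|y-x|$. The Lipschitz bound turns this into
\eqref{null}.
\end{proof}

\begin{remark}\label{R}
Let $n\ge2$, take $\alpha,\beta>0$ with $\alpha^2+\beta^2=1$, and consider
the convex function
\[
u(x)=\beta^2\log\cosh(x_1/\beta)+\alpha x_2 .
\]
Here $1-|\n u|^2=\beta^2\cosh^{-2}(x_1/\beta)$ and
$a^{11}(\n u)=\cosh^2(x_1/\beta)$. The only nonzero second derivative is
$u_{11}=\cosh^{-2}(x_1/\beta)$. So $u$ is a translating soliton, and
$V_u(x)=\beta|x_1|+\alpha x_2$. The point $x=\n u(0)=\alpha e_2$ lies in
$K$, but $V_u(x)=\alpha^2<|x|$. This disproves \cite[(1.13)]{J} as stated.
\end{remark}

\section{Proof of Theorem \ref{T3}}

We use the interior regularity theorem for linear equations
\cite[Lemma 6.16 and Theorem 6.17]{GT}: if $(c^{ij})$ is positive definite
and locally $C^{k,\gamma}$, where $k\ge0$ and $0<\gamma<1$, then every
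$C^2$ solution of $c^{ij}v_{ij}=1$ is locally $C^{k+2,\gamma}$. Applied
repeatedly to \eqref{nondiv}, it shows that the soliton $u$ is smooth.

After a translation, there are $\rho,\va>0$ such that $D^2u\ge\va I$ for
$|x|\le\rho$. Fix any $R>\rho$. Write $a^{ij}_k$ and $a^{ij}_{kl}$ for the
derivatives of $a^{ij}$ with respect to $p$, evaluate all coefficients at
$\n u$, and set
\[
L=a^{ij}\partial_i\partial_j+b^k\partial_k,\qquad b^k=a^{ij}_ku_{ij}.
\]
Differentiating \eqref{nondiv} twice along a constant unit vector $\xi$
gives
\begin{equation}\label{Lu}
Lu_{\xi\xi}=-\big(2a^{ij}_ku_{ij\xi}+a^{ij}_{kl}u_{ij}u_{l\xi}\big)u_{k\xi}
\le C\,|(D^2u)\xi|\qquad\text{for }|x|\le R,
\end{equation}
with $C>0$ independent of $x$ and $\xi$. Let
$\phi(x)=e^{-N|x|^2}-e^{-NR^2}$. Since $(a^{ij})\ge I$, we can take $N>0$
so large that
\begin{equation}\label{Lphi}
L\phi=\big(4N^2a^{ij}x_ix_j-2N(a^{ii}+b^kx_k)\big)e^{-N|x|^2}>C\phi
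\quad\text{for }\rho\le|x|\le R .
\end{equation}

Consider $F(x,\xi)=u_{\xi\xi}(x)-\va\phi(x)$ on
$\{|x|\le R\}\times S^{n-1}$. It is nonnegative for $|x|\le\rho$ because
$\phi\le1$, and for $|x|=R$ because $u$ is convex. Suppose that $F$ has a
negative minimum, attained at $(\bar x,\xi)$. Then $\rho<|\bar x|<R$.
Minimality in $\xi$ makes $\xi$ an eigenvector of $D^2u(\bar x)\ge0$, so
$|(D^2u)\xi|=u_{\xi\xi}$ at $\bar x$. Minimality in $x$, together with
\eqref{Lu} and \eqref{Lphi}, now gives at this point
\[
0\le LF<C(u_{\xi\xi}-\va\phi)=CF<0,
\]
which is impossible. Hence $D^2u\ge\va\phi I>0$ for $|x|<R$. As $R$ is
arbitrary, the theorem follows. \qed

\end{document}
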